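# Motives over $\mathbb F_1$, the image of $J$, and the integral homology of toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the category of effective Nori motives over $\mathbb F_1$ with integer coefficients. Its Tate part has Galois group $\operatorname{Aut}(\widehat{\mathbb G}_m)=\operatorname{Spec}KU_0KU$. For even $i$, the extensions of $\mathbb Z$ by $\mathbb Z(i)$ form a group isomorphic to the image of $J$ in $K_{2i-1}(\mathbb F_1)$, which confirms a proposal of Soulé. Every mixed Tate motive over $\mathbb F_1$ is, up to twist, a direct summand of the homology of a projective toric variety. The same method disproves Franz's degeneration conjecture for toric varieties and answers Totaro's question on their cycle map in the negative.

## 1. Introduction

### Background

Deitmar [De] and Chu, Lorscheid and Santhanam [CLS] constructed a $K$-theory in which $K(\mathbb F_1)$ is the sphere spectrum. It was developed further in [ELY], and Haesemeyer and Weibel [HW] proved that $K(k)\wedge K'(X)\simeq K'(X_k)$ for toric $X$ and any field $k$.

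Over a field, $K$-groups are expected to classify extensions of motives. Manin [Ma1] asked for motives over $\mathbb F_1$. Soulé [So, §7] proposed to interpret the image of $J$ in $K_{2i-1}(\mathbb F_1)=\pi^s_{2i-1}$ by extensions of Tate motives over $\mathbb F_1$. In particular, an extension of $\mathbb Z(j)$ by $\mathbb Z(i+j)$ that comes from $\mathbb F_1$ should be killed by
$$w_i=\gcd_{k\ge1}\,k^{a}(k^i-1)\qquad(a\gg0).$$
This number is the order of $H^0(\mathbb Q,\mathbb Q/\mathbb Z(i))$. For even $i$ it is the denominator of $B_i/2i$, and the order of the cyclic group $\operatorname{im}J\subset\pi^s_{2i-1}$ [Ad, Qu].

Soulé's evidence came from toric varieties. Filtering a toric variety by orbit dimension gives the *orbit spectral sequence*, which converges to its Borel–Moore homology. To my knowledge, the best general results about it are the following.

* Totaro [To] proved that it degenerates at $E^2$ rationally. He asked whether the integral cycle map $CH_i(X)\to H^{BM}_{2i}(X;\mathbb Z)$ is split injective ([To, §8]; see [Fr, §1]).
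* Franz [Fr] proved split injectivity, and degeneration with any coefficients, for smooth $X$. He conjectured degeneration for all toric varieties and all coefficients (see [BFMH, §5]).
* Weber [We] proved degeneration of a closely related spectral sequence modulo primes $p>\lceil\dim X/2\rceil$.

### Results

An *$\mathbb F_1$-scheme* will mean an $\mathcal M_0$-scheme (monoid scheme) of finite type, as in [CLS]. The maps $a\mapsto a^k$, $k\geq1$, define natural Frobenius endomorphisms $\varphi_k$.

Let $\mathcal K$ be the category of bounded chain complexes of formal finite sums of $\mathbb F_1$-schemes, with $\mathbb Z$-linear combinations of morphisms as maps. For $W\in\mathcal K$, let $H(W)$ be $H_0$ of the total complex of singular chains on $W(\mathbb C)$. Every relative homology group $H_n(X(\mathbb C),Y(\mathbb C);\mathbb Z)$ has this form.

Define $\mathrm{MM}(\mathbb F_1)$ to be Nori's universal abelian category for $H$ [HM, Ch. 7]. It is the colimit, over finite full subcategories $\mathcal F\subset\mathcal K$, of the categories of finitely generated $\operatorname{End}(H|_{\mathcal F})$-modules.

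A *Frobenius module* is a finitely generated abelian group with endomorphisms $\varphi_k$, $k\ge1$, such that $\varphi_1=1$ and $\varphi_k\varphi_l=\varphi_{kl}$. It has *type $(m,d)$* if the additive map $q^k\mapsto\varphi_k$ factors through the surjection
$$q\mathbb Z[q]\longrightarrow R_{m,d}=\mathbb Z[q]/(q^m-1)^{d+1}.$$
This says that $k\mapsto\varphi_k$ is polynomial of degree $\le d$, in the sense of finite differences, on each residue class modulo $m$. We call such a module *quasi-polynomial*, or *polynomial of degree $\le d$* if $m=1$.

Give $R_{m,d}$ the product $q^a*q^b=q^{ab}$. Modules of type $(m,d)$ are then the finitely generated $R_{m,d}$-modules. We write $\varphi_0$ for the action of $q^0$.

**Theorem A.** *Homology is an equivalence between $\mathrm{MM}(\mathbb F_1)$ and the category of quasi-polynomial Frobenius modules. The subquotients of motives of complexes of toric varieties are exactly the polynomial modules.*

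So the endomorphism ring of the fibre functor is $\varprojlim R_{m,d}$. This is the Habiro ring, which Manin [Ma2] associated with $\mathbb F_1$, equipped with the product $*$.

Let $\mathbb Z(1)=H_1(\mathbb G_m)$, on which $\varphi_k=k$. Define the category $\mathrm{MT}(\mathbb F_1)$ of *mixed Tate motives* by inverting $V\mapsto V\otimes\mathbb Z(1)$ on the toric part of $\mathrm{MM}(\mathbb F_1)$.

**Theorem B.** *$\mathrm{MT}(\mathbb F_1)$ is the category of finitely generated representations of $\operatorname{Aut}(\widehat{\mathbb G}_m)=\operatorname{Spec}KU_0KU$. Moreover:*

1. *For $i\ge1$, $\operatorname{Ext}^1_{\mathbb F_1}(\mathbb Z,\mathbb Z(i))\cong\mathbb Z/w_i$.*
2. *Base change maps this group isomorphically onto the torsion subgroup of $\operatorname{Ext}^1(\mathbb Z,\mathbb Z(i))$ in Nori motives over $\mathbb Q$.*
3. *After localization at any prime there is a convergent spectral sequence, with Ext computed in ind-objects,*
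$$\operatorname{Ext}^s_{\mathbb F_1}(\mathbb Z,\mathbb Z(i))\Longrightarrow\pi_{2i-s}L_{KU}K(\mathbb F_1).$$

Part 3 is the analogue for $\mathbb F_1$ of Thomason's descent spectral sequence. The next theorem shows that all these motives occur in single projective varieties.

**Theorem C.** *Let $n\ge1$. A Frobenius module $V$ is a direct summand of $H_n(X(\mathbb C);\mathbb Z)$ for some projective toric variety $X$ if and only if $V$ is polynomial of degree $\le n/2$ and $\varphi_0=0$.*

For example, take $j\geq1$ large and $V=\mathbb Z^2$ with
$$\varphi_k=\begin{pmatrix}k^{i+j}&k^j(k^i-1)/w_i\\0&k^j\end{pmatrix}.$$
This is an extension of exact order $w_i$. So projective toric varieties attain Soulé's bound for every $i$. For instance, an extension of $\mathbb Z(3)$ by $\mathbb Z(5)$ of order $24$ occurs in some $H_{10}(X)$.

**Theorem D.** *Let $i\ge2$.*

1. *For every complex projective toric variety $X$, the kernel of $CH_i(X)\to H_{2i}(X;\mathbb Z)$ is killed by $i!$.*
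2. *There is a simplicial projective toric variety $X$ for which this kernel contains a direct summand $\mathbb Z/i!$ of $CH_i(X)$.*
3. *For this $X$, the orbit spectral sequence does not degenerate at $E^2$ over any commutative ring in which $i!$ is not invertible.*

Thus Franz's conjecture holds over a commutative ring exactly when that ring is a $\mathbb Q$-algebra. The varieties in Theorems C and D come from a compactness argument, and we do not determine their least possible dimension.

Sections 2 and 3 prove Theorems A and B. Sections 4–6 show how to approximate by toric varieties any space obtained by applying a functor on lattices to $K(\mathbb Z,2)$. Section 7 chooses the functors that give Theorems C and D.

## 2. Proof of Theorem A

A *diagonalizable group* is an $\mathbb F_1$-scheme $\operatorname{Spec}\mathbb F_1[A]$ with $A$ a finitely generated abelian group. Morphisms between such schemes are group homomorphisms.

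**Lemma 2.1.** *For $W\in\mathcal K$ there are homology isomorphisms $W\leftarrow W'\to W''$ in $\mathcal K$, with $W''$ a complex of diagonalizable groups. If $W$ consists of toric varieties, then $W''$ consists of tori.*

*Proof.* We give a functorial construction for one scheme $X$. One then applies it termwise and totalizes.

Order the finite set $X$ by inclusion of the open sets $U_x=\operatorname{Spec}\mathcal O_{X,x}$. Let $\check C(X)$ be the normalized complex with $\bigoplus_{x_0<\dots<x_s}U_{x_0}$ in degree $s$. The map $\check C(X)\to X$ is a homology isomorphism if $X$ has a greatest element. The general case follows by Mayer–Vietoris and induction on the number of points. So it suffices to treat affine schemes $U=\operatorname{Spec}A$ functorially.

The spaces $U(\mathbb C)=\operatorname{Hom}(A,\mathbb C)$ and $U_+=\operatorname{Hom}(A,\mathbb R_{\ge0})$ are semialgebraic semigroups. For a prime $\mathfrak p$, let $e_{\mathfrak p}\in U_+$ be the indicator function of $A\setminus\mathfrak p$. A point $y\in U_+$ with zero set $\mathfrak p$ is joined to $e_{\mathfrak p}$ by the path $y^t$. Hence the components of $U_+$ partition the primes into classes $Z$.

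Multiplying paths by idempotents shows that each class is closed under unions and contains every prime lying between two of its members. Let $\mathfrak z$ be the largest member of $Z$, and put
$$U_Z=\operatorname{Spec}\Big(A_{\mathfrak z}\Big/\bigcap_{\mathfrak p\in Z}\mathfrak pA_{\mathfrak z}\Big),\qquad D_Z=\operatorname{Spec}\mathbb F_1[A_{\mathfrak z}^\times].$$
The underlying set of $U_Z$ is $Z$. The spaces $U_Z(\mathbb C)$ are the preimages of the components of $U_+$ under the absolute value, so $U(\mathbb C)$ is their topological disjoint union. A morphism sends each class into a class. Therefore the maps $U\leftarrow\bigoplus U_Z\to\bigoplus D_Z$ are natural in $U$.

The closed semialgebraic sets $e_{\mathfrak p}U_Z(\mathbb C)$, $\mathfrak p\in Z$, cover $U_Z(\mathbb C)$, and this family is closed under intersection. Multiplication by a path from $e_{\mathfrak p}$ to $e_{\mathfrak z}$ shows that each inclusion $e_{\mathfrak z}U_Z(\mathbb C)\subset e_{\mathfrak p}U_Z(\mathbb C)$ is a homotopy equivalence. By Mayer–Vietoris, $e_{\mathfrak z}U_Z(\mathbb C)\subset U_Z(\mathbb C)$ is a homology isomorphism. Finally, $e_{\mathfrak z}U_Z(\mathbb C)$ maps homeomorphically onto $D_Z(\mathbb C)$. In the toric case $A_{\mathfrak z}^\times$ is a lattice. ∎

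We now use Beilinson's cosimplicial model of path spaces [DG, §3]. For $\mathbb G_m$ it is defined over $\mathbb F_1$.

Fix $m$. Let $T^a=\mu_m\times\mathbb G_m^a$, with coordinates $(\zeta;x_1,\dots,x_a)$, and set $x_0=1$ and $x_{a+1}=\zeta$. For $0\le j\le a$, the coface $\delta^j:T^{a-1}\to T^a$ repeats the $j$-th coordinate, so its image is $\{x_j=x_{j+1}\}$. Let
$$E_d=[T^0\to T^1\to\dots\to T^d]\in\mathcal K,$$
with $T^a$ in degree $-a$ and differential $\sum(-1)^j\delta^j$.

Write $\mathbf e(s)=\exp(2\pi\sqrt{-1}\,s)$ and $\Delta^a=\{0\le s_1\le\dots\le s_a\le1\}$. The singular simplices
$$\gamma_a(s)=\big(\mathbf e(1/m);\mathbf e(s_1/m),\dots,\mathbf e(s_a/m)\big)$$
commute with cofaces. With suitable signs they therefore define a class $u=(\pm\gamma_a)_a\in H(E_d)$.

**Lemma 2.2.** *There is an isomorphism $H(E_d)\cong R_{m,d}$ sending $\varphi_ku$ to $q^k$.*

*Proof.* Filter $E_d$ by its terms. The group $H_b(T^a(\mathbb C))$ lies in total degree $b-a$. It vanishes for $b>a$ and is $\mathbb Z^m$ for $b=a$. Hence $H(E_d)$ is free of rank at most $m(d+1)$.

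Retract each $T^a(\mathbb C)$ onto its maximal compact subgroup. The $a$-th component of a $0$-cycle gives a class in $H_a(T^a,\bigcup_j\operatorname{im}\delta^j)$, and boundaries give zero. For $0\le\rho<m$, let $c_{\rho,a}$ be the local degree of this class at a point
$$\big(\mathbf e(\rho/m);\mathbf e(\theta_1),\dots,\mathbf e(\theta_a)\big),\qquad 1>\theta_1>\dots>\theta_a>\rho/m.$$

This point has preimages under $\varphi_k\gamma_a$ only if $k=\rho+mn$ for some $n$. They are then given by $ks_j/m=n_j+\theta_j$, with integers $0\le n_1<\dots<n_a<n$, and all have the same sign. So, for a suitable orientation, $c_{\rho,a}(\varphi_ku)=\binom na$.

Consequently $c=\sum c_{\rho,a}\,q^\rho(q^m-1)^a$ is a homomorphism $H(E_d)\to R_{m,d}$ with $c(\varphi_ku)=q^k$. It is surjective, and hence bijective by the rank bound. ∎

**Lemma 2.3.** *Let $W$ be a complex of diagonalizable groups in degrees $\ge-d$. Suppose that $m$ kills the torsion in their character groups. Then every element of $H(W)$ equals $f_*u$ for some chain map $f:E_d\to W$.*

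*Proof.* Let $D$ be one of the groups, and put $N=\operatorname{Hom}(\mathbb G_m,D)$. Then
$$\operatorname{Hom}(T^\bullet,D)=\operatorname{Hom}(\mu_m,D)\times N^\bullet$$
is the nerve of the action groupoid of $N$ on $\operatorname{Hom}(\mu_m,D)$.

The map $f\mapsto f\circ\gamma_\bullet$ sends this nerve to the singular complex of $D(\mathbb C)$. It identifies the orbits with $\pi_0D(\mathbb C)$, by the hypothesis on $m$. It identifies each stabilizer $mN$ with the fundamental group. Both spaces are aspherical, so it is a weak equivalence.

Since $W$ is bounded, $f\mapsto f_*u$ is therefore a quasi-isomorphism from the complex $\operatorname{Hom}^\bullet(E_\infty,W)$ to the chains on $W(\mathbb C)$. A $0$-cycle in the source is a chain map $E_\infty\to W$, and it factors through $E_d$. ∎

*Proof of Theorem A.* Given finitely many objects $W$, adjoin their $W'$ and $W''$. Adjoin also one $E_d$, with $m$ and $d$ chosen so that Lemma 2.3 applies to every $W''$. Let $\mathcal F$ be the resulting full subcategory. Consider
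$$q\mathbb Z[q]\longrightarrow\operatorname{End}(H|_{\mathcal F})\longrightarrow H(E_d)=R_{m,d},$$
where the first map is $q^k\mapsto\varphi_k$ and the second is evaluation at $u$.

The second map is injective by Lemmas 2.1 and 2.3. The composite is the canonical surjection by Lemma 2.2. Hence $\operatorname{End}(H|_{\mathcal F})=(R_{m,d},*)$. Such $\mathcal F$ are cofinal, and so are the pairs $(m,d)$ that occur. This proves the first claim.

For complexes of toric varieties we can take $m=1$. Conversely, every polynomial module is a quotient of a sum of copies of some $R_{1,d}=H(E_d)$. ∎

## 3. Proof of Theorem B

Let $\mathrm{Int}\subset\mathbb Q[x]$ be the bialgebra of integer-valued polynomials, with $x$ grouplike. The pairing $\langle q^k,f\rangle=f(k)$ identifies its part of degree $\le d$ with the dual of $R_{1,d}$. So polynomial Frobenius modules are the $\mathrm{Int}$-comodules that are finitely generated over $\mathbb Z$. Twisting by $\mathbb Z(1)$ multiplies the coaction by $x$.

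A coaction on a finitely generated group, or a morphism of such comodules, involves finitely many elements and equations. Hence inverting the twist gives the finitely generated comodules over $\mathrm{Int}[1/x]$. By [AHS], this Hopf algebra is $KU_0KU$, the coordinate ring of $\operatorname{Aut}(\widehat{\mathbb G}_m)$.

(1) An extension of $\mathbb Z$ by $\mathbb Z(i)$ has a coaction matrix $\left(\begin{smallmatrix}x^i&c(x)\\0&1\end{smallmatrix}\right)$, where $c(xy)=x^ic(y)+c(x)$. Symmetry in $x$ and $y$ forces $c=a(x^i-1)$ with $a\in\mathbb Q$. This lies in $\mathrm{Int}[1/x]$ exactly when $a\in\frac1{w_i}\mathbb Z$. A change of splitting changes $a$ by an arbitrary integer.

(2) The complex of affine schemes $\check C(W)_{\mathbb Q}$ has a homological Nori motive with underlying group $H(W)$ [HM, Ch. 9]. The universal property gives a faithful exact base change functor. It commutes with Tate twists by the Künneth formula.

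In both categories $\operatorname{Hom}(\mathbb Z,\mathbb Z(i))=0$. So the $n$-torsion of $\operatorname{Ext}^1(\mathbb Z,\mathbb Z(i))$ is $\operatorname{Hom}(\mathbb Z,\mathbb Z(i)/n)$. Base change and étale realization give injections
$$\operatorname{Hom}_{\mathbb F_1}(\mathbb Z,\mathbb Z(i)/n)\hookrightarrow\operatorname{Hom}_{\mathbb Q}(\mathbb Z,\mathbb Z(i)/n)\hookrightarrow H^0(\mathbb Q,\mu_n^{\otimes i}).$$
Both outer groups have order $\gcd(n,w_i)$, so both maps are bijective.

(3) Choose the identification with $KU_0KU$-comodules so that $\mathbb Z(i)=KU_0(S^{-2i})$. The Ext groups then form the $E_2$-term of the $KU$-based Adams spectral sequence of the sphere. Locally at each prime, this converges to the homotopy of the $KU$-local sphere [HS, §5]. Finally, $K(\mathbb F_1)$ is the sphere spectrum [CLS]. ∎

In particular, $\alpha\in K_{2i-1}(\mathbb F_1)$ defines an extension of motives, namely $KU_0$ of its mapping cone. Its class is Adams' complex $e$-invariant. By [Ad, §7], the resulting map $\operatorname{im}J\to\operatorname{Ext}^1_{\mathbb F_1}(\mathbb Z,\mathbb Z(i))$ is bijective if $4\mid i$. If $i\equiv2\pmod 4$, it is twice the isomorphism given by the real $e$-invariant.

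## 4. Diagrams of lattices

Let $\mathrm{Lat}$ be the category of finitely generated free abelian groups. Write $[L\to N]$ for the simplicial lattice corresponding under Dold–Kan to a complex in degrees $1,0$. Then $BL=[L\to0]$ is the nerve of $L$.

A *diagram* $D=(C,A)$ is a small category $C$ with a functor $A$ to simplicial lattices. A morphism $(C,A)\to(C',A')$ is a functor $f$ together with a natural map $A\to A'f$. Frobenius $\varphi_k$ acts by multiplication by $k$ on $A$, and commutes with all morphisms.

Let $G$ be a functor, not necessarily additive, from $\mathrm{Lat}$ to non-negative chain complexes, with $G(0)=0$. Define $H_*(D;G)$ as the homology of the total complex
$$\bigoplus_{c_0\to\dots\to c_s}G(A(c_0)_\bullet).$$
We use the following standard facts.

* Short exact sequences in $G$ give long exact sequences. There is a natural spectral sequence $H_s(D;H_jG)\Rightarrow H_{s+j}(D;G)$.
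* A morphism induces an isomorphism if $f$ is homotopy final and each $A(c)\to A'(fc)$ is a weak equivalence. Here *homotopy final* means that all categories $c'\downarrow f$ are contractible. A weak equivalence of simplicial lattices is a homotopy equivalence, so $G$ preserves it.
* Homology over a poset $P$ is the colimit of the homology over its finite subposets. It is unchanged on passing to $P_+$, obtained by adjoining a least element with value $0$.

Let $F(N)=I$ be the augmentation ideal of the simplicial group ring $\mathbb Z[BN]$, viewed as a chain complex. Then $H_jF(N)=\Lambda^jN$ for $j\ge1$, and $H_0F=0$. Writing $H_*(D)=H_*(D;F)$, we obtain
$$E^2_{s,j}(D)=H_s(D;\Lambda^j)\Longrightarrow H_{s+j}(D)\qquad(j\ge1).\tag{4.1}$$

Put $F_d=I/I^{d+1}$, a complex of lattices. These complexes are dual to the polynomial cochain models of tori used, for example, in [GZ]. On $F_d$ we have
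$$[kv]-1=\sum_{j=1}^d\binom kj([v]-1)^j.\tag{4.2}$$
So Frobenius acts on $F_d$ polynomially of degree $\le d$, with $\varphi_0=0$.

**Lemma 4.1.** *The map $H_jF\to H_jF_d$ is an isomorphism for $j\le d$, and $H_jF_d=0$ for $j>d$.*

*Proof.* We have $I^d/I^{d+1}=\operatorname{Sym}^d(BN)$, and $\operatorname{Sym}(BN)$ is the bar construction on $\operatorname{Sym}N$. So $I^d/I^{d+1}$ has homology $\Lambda^dN$, concentrated in degree $d$ and spanned by products of classes of degree one. These lift to shuffle products of the cycles $[v]-1$, which represent the same exterior products in $H_dF(N)$. Now induct on $d$. ∎

It follows that
$$H_n(D)=H_n(D;F_d)\quad\text{for }n\le d.\tag{4.3}$$

Call $D$ *proper* if $E^2_{s,j}(D)=0$ for $s<j$. In that case $H_n(D;I^i)=0$ for $n<2i$, and $H_{2i}(D;I^i)=E^2_{i,i}(D)$. Hence
$$H_n(D)\hookrightarrow H_n(D;F_d)\quad\text{for }n\le2d+1,\tag{4.4}$$
and there is a natural exact sequence, with $\mathrm{cl}$ the edge map,
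$$H_{2i+1}(D;F_{i-1})\xrightarrow{\ \partial\ }E^2_{i,i}(D)\xrightarrow{\ \mathrm{cl}\ }H_{2i}(D).\tag{4.5}$$

We need two kinds of proper diagram.

**Toric varieties.** Let $X$ be a projective toric variety with fan $\Sigma$ in $N$. Put $N_\sigma=N\cap\operatorname{span}\sigma$ and
$$D_X=(\Sigma,\ \sigma\mapsto[N_\sigma\to N]).$$
The space $X(\mathbb C)$ is the homotopy colimit of the tori with lattices $N/N_\sigma$, as in Lemma 2.1. The poset $\Sigma$ is contractible. So $H_*(D_X)=\widetilde H_*(X(\mathbb C))$ as Frobenius modules.

The sequence (4.1) consists of the rows $j\ge1$ of the Leray spectral sequence of the moment map. This is the orbit spectral sequence [BFMH, §5], whose row $j=0$ is just $\mathbb Z$ in degree $0$. The diagram $D_X$ is proper, because an $s$-dimensional orbit has a lattice of rank $s$. Moreover $E^2_{i,i}=CH_i(X)$, and $\mathrm{cl}$ is the cycle map ([FS]; [Fr, §7]).

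**Classifying spaces of tori.** Let $K$ be the simplicial lattice corresponding to $\mathbb Z$ in degree $2$. It is homotopy equivalent to $B\mathbb Z\otimes B\mathbb Z$. So $F(BL)$ computes the reduced homology of the space $L\otimes K=K(L,2)$.

By décalage [Il, I.4.3.2.1], $\pi_s\Lambda^j(BL)=0$ for $s\ne j$. Hence for any functor $L:C\to\mathrm{Lat}$, the diagram $(C,BL)$ is proper, and
$$E^2_{i,i}(C,BL)=\operatorname*{colim}_{c\in C}H_{2i}(L_c\otimes K).\tag{4.6}$$
Here $\mathrm{cl}$ is induced by the maps from the spaces $L_c\otimes K$ to their homotopy colimit.

## 5. Approximation by projective toric varieties

We start with a relative form of the usual toric resolution of singularities.

**Lemma 5.1.** *Let $\Sigma_0$ be a fan consisting of faces of one strictly convex rational cone in $N_{\mathbb R}$. There is a complete projective fan $\Sigma\supset\Sigma_0$ in which every cone satisfies*
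$$\sigma=\tau+\sum_j\mathbb R_{\ge0}n_j,\qquad N_\sigma=N_\tau\oplus\bigoplus_j\mathbb Zn_j.$$
*Here $\tau\in\Sigma_0$, and the $n_j$ are the primitive generators of the rays of $\sigma$ that are not in $\Sigma_0$.*

*Proof.* The given cone is a face of a full-dimensional strictly convex cone. Truncating the dual of the latter gives a polytope whose normal fan contains $\Sigma_0$.

Star-subdivide all cones outside $\Sigma_0$ at interior rays, in order of decreasing dimension. Star subdivisions preserve projectivity [CoLS, Prop. 11.1.6]. Now every cone has the form $\tau+\sum\mathbb R_{\ge0}n_j$, with the $n_j$ linearly independent modulo $\operatorname{span}\tau$.

For a maximal cone put $\mu(\sigma)=[N:N_\tau+\sum\mathbb Zn_j]$. It suffices to make all these indices equal to $1$, since the required property passes to faces.

Suppose $\mu(\sigma)>1$. Then there is a lattice point $n=v+\sum a_jn_j$, with $v\in\operatorname{span}\tau$ and $0\le a_j<1$, where not all $a_j$ vanish. Adding an element of $N_\tau$, we may assume that $v\in\tau$. Dividing by a positive integer, we may assume that $n$ is primitive. Star-subdivide at $n$. This does not affect $\Sigma_0$, because $n$ lies outside its support.

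Let $\sigma'$ be a maximal cone containing $n$, with $\Sigma_0$-part $\tau'$. The coefficients of $n$ on its rays outside $\Sigma_0$ are among the $a_j$ and $0$. The cone $\sigma'$ is replaced by the cones spanned by $n$ and a facet not containing $n$. There are two cases.

* The facet omits some $n_j$. The new cone has the same $\tau'$ and has index $a_j\mu(\sigma')<\mu(\sigma')$.
* The facet replaces $\tau'$ by a facet of $\tau'$.

In both cases the independence condition persists, and the pair $(\dim\tau',\mu)$ decreases lexicographically. Each step thus replaces some maximal cones by finitely many cones with smaller invariants in a well-ordered set. So the process terminates. ∎

**Theorem 5.2.** *Let $P$ be a finite poset, $L:P\to\mathrm{Lat}$ a functor, and $r\ge1$.*

(a) *There are a projective toric variety $X$ and a morphism $D_X\to(P_+,BL)$ that induces a split surjection of Frobenius modules on $H_*(-;F_r)$.*

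(b) *For every $t\ge1$ there are a simplicial projective toric variety $X$ and a morphism $D_X\to(P_+,BL)$ that induces a surjection on $H_*(-;F_r/t)$.*

*Proof.* **Step 1: sublattices of a fixed lattice.** We use a lattice version of Milnor's join construction. Put
$$U=\bigoplus_{x\in P}L_x,\qquad U_x=\bigoplus_{x'\le x}L_{x'}\subset U.$$
Let $\pi_x:U_x\to L_x$ be the sum of the transition maps. It is surjective and natural in $x$.

Let $\mathcal J$ be the poset of nonempty subsets of $\{0,\dots,r\}$ under reverse inclusion. Set $P'=P\times\mathcal J$ and $N=U^{r+1}$. For $y=(x,J)\in P'$ define
$$N_y=\{(v_0,\dots,v_r): v_j\in U_x\text{ for }j\in J,\text{ and }\pi_x(v_j)\text{ is the same for all }j\in J\}.$$
These sublattices of $N$ are saturated and increase with $y$. The common value of the $\pi_x(v_j)$ defines a natural map $\rho:N_y\to L_x$. We obtain a morphism
$$Y=(P',[N_y\to N])\longrightarrow(P,BL).\tag{5.1}$$

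*Claim: (5.1) is an isomorphism on $H_*(-;\Lambda^j)$ for $1\le j\le r$.*

Taking homology over $\mathcal J$ first, we may fix $x$. Put $Q=U/\ker\pi_x$, a lattice containing $L_x$. Projection gives a surjection of complexes
$$[N_{x,J}\to N]\longrightarrow[L_x\xrightarrow{\rm diag}Q^J]$$
with acyclic kernel. The target is an extension of $BL_x$ by the constant simplicial lattice $Q^J$. So its $j$-th exterior power has a natural filtration with quotients $\Lambda^a(Q^J)\otimes\Lambda^{j-a}(BL_x)$. As $\mathcal J$ is contractible, it suffices to show that $H_*(\mathcal J;\Lambda^a(Q^J))=0$ for $1\le a\le r$.

Decompose $\Lambda^a(Q^J)$ according to the set $J_0$ of factors that occur with positive degree. Here $1\le|J_0|\le r$. The summand for $J_0$ is constant on $\{J\supset J_0\}$ and zero elsewhere. Its homology is that of an $r$-simplex relative to the subcomplex of faces not containing $J_0$. That subcomplex is a cone on any vertex outside $J_0$, so the homology vanishes. This proves the claim.

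By Lemma 4.1, (5.1) is then an isomorphism on $H_*(-;F_r)$, and hence on $H_*(-;F_r/t)$.

Let $Y'$ be the pullback of $Y$ to the poset of nonempty chains $\gamma\subset P'$, along $\gamma\mapsto\max\gamma$. This functor is homotopy final: the poset $\{\gamma:\max\gamma\ge y\}$ is contracted by
$$\gamma\supset\gamma_{\ge y}\subset\gamma_{\ge y}\cup\{y\}\supset\{y\}.$$
So $Y'\to(P_+,BL)$ is also an isomorphism with coefficients $F_r$ and $F_r/t$.

**Step 2: the fan.** We use the Cayley trick. Choose a finite nonempty generating set of each $N_y$. Let $\Gamma$ be the set of pairs $g=(y,v)$, where $v$ is a chosen generator of $N_y$. In $\widehat N=N\oplus\mathbb Z^\Gamma$, consider the cone generated by

* the vectors $(v,e_g)$ and $(0,e_g)$, in case (a);
* the vectors $(v,he_g)$ with $h=t\cdot r!$, in case (b).

This cone is strictly convex, since the sum of the $\Gamma$-coordinates is positive on its generators. In case (b) it is simplicial.

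For a chain $\gamma$, the generators with $y\in\gamma$ span a face $\sigma_\gamma$. Let $\Sigma_0$ consist of all faces of the $\sigma_\gamma$. Complete it to $\Sigma$ by Lemma 5.1, and let $X$ be the associated projective toric variety. In case (b), $X$ is simplicial.

**Step 3: the morphism.** Let $0\ne\tau\in\Sigma_0$. The indices $y$ of the generators lying in $\tau$ form a chain. Call its maximum $y(\tau)=(x(\tau),J(\tau))$. Let $x(0)$ be the least element of $P_+$.

The projection $\widehat N\to N$ maps $\widehat N_\tau$ into $N_{y(\tau)}$, because the latter is saturated. For $\sigma\in\Sigma$ with $\Sigma_0$-part $\tau\neq0$, take the composite
$$\widehat N_\sigma\longrightarrow\widehat N_\tau\longrightarrow N_{y(\tau)}\xrightarrow{\ \rho\ }L_{x(\tau)},$$
where the first map kills the vectors $n_j$ of Lemma 5.1. If $\tau=0$, take the zero map. These maps are compatible with inclusions of faces. Together with $\sigma\mapsto x(\tau)$, they define a morphism $D_X\to(P_+,BL)$.

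**Step 4: the splitting.** In case (a), the inclusion $N\subset\widehat N$ maps $N_{\max\gamma}$ into $\widehat N_{\sigma_\gamma}$. This gives a morphism $Y'\to D_X$. Its composite with $D_X\to(P_+,BL)$ is the morphism of Step 1, which proves (a).

In case (b) we have $(v,0)\equiv(v,he_g)\pmod h$. So $N/h\subset\widehat N/h$ maps $N_{\max\gamma}/h$ into $\widehat N_{\sigma_\gamma}/h$. We get the same factorization after reducing all lattices modulo $h$.

Now $t$ divides $\binom hj$ for $1\le j\le r$. By (4.2), $F_r(N)/t$ is therefore the augmentation ideal of $(\mathbb Z/t)[B(N/h)]$ modulo its $(r+1)$-st power. This is a functor of $N/h$. So the factorization modulo $h$ induces a factorization on $H_*(-;F_r/t)$, which proves (b). ∎

## 6. Diagrams from functors

Let $S$ be any functor from $\mathrm{Lat}$ to simplicial sets such that $S(0)$ is a point. Write $S(K)$ for the diagonal of $S$ applied degreewise to $K$. Frobenius acts on $S(K)$ through multiplication on $K$.

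Let $C_S$ be the category of elements of the presheaf $(L,[b])\mapsto S(L^\vee)_b$ on $\mathrm{Lat}\times\Delta$. Its objects are triples $c=(L_c,[b],s)$.

**Lemma 6.1.** *There is a poset $P$ with a homotopy final functor $P\to C_S$, and there are Frobenius-equivariant isomorphisms*
$$H_*(P,BL)\cong H_*(C_S,BL)\cong\widetilde H_*(S(K)).$$

*Proof.* A presheaf of sets is the homotopy colimit of the representable presheaves mapping to it. Apply this on $\mathrm{Lat}\times\Delta$ and contract the simplices $\Delta[b]$. Since $\operatorname{Hom}(M^\vee,L)=L\otimes M$, we get an equivalence
$$\operatorname*{hocolim}_{c\in C_S}\,(L_c\otimes M)\simeq S(M),$$
natural in $M$, in which $L_c\otimes M$ is regarded as a set. Taking $M=0$ shows that $C_S$ is contractible. Taking $M=K$ degreewise then gives the second isomorphism.

For any small category $C$, let $P(C)$ be the poset of functors $c:A\to C$, where $A\subset\mathbb Z$ is finite and nonempty. Put $c\le c'$ if $c'$ is a restriction of $c$. Evaluation at $\min A$ is a functor $P(C)\to C$, whose comma category under $c_0$ is $P(c_0/C)$.

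The category $c_0/C$ has an initial object. Any finite subposet of $P(c_0/C)$ can be contracted inside $P(c_0/C)$: adjoin one sufficiently small integer, sent to the initial object, and then restrict to that integer. So the functor is homotopy final. ∎

We also need to shift polynomial functors down in degree. The underlying idea is Illusie's extension of such functors to bounded complexes [Il, I.4.2.2].

**Lemma 6.2.** *Let $G:\mathrm{Lat}\to\mathrm{Ab}$ have Eilenberg–Mac Lane degree $\le d$, with $G(0)=0$, and let $n\ge2d$. There is a functor $S$ from $\mathrm{Lat}$ to simplicial abelian groups such that $S(0)=0$ and $\pi_nS(K)\cong G(\mathbb Z)$ equivariantly.*

*Proof.* Let $A$ be a cosimplicial simplicial lattice whose normalization vanishes in cosimplicial degrees $>2$. By the Dold–Puppe bound [DP, 4.23], the cosimplicial normalization of $G(A)$ vanishes in degrees $>2d$. Let $G\langle A\rangle$ be its total complex.

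Suppose that $A\to A'$ is a homotopy equivalence in one direction, for each fixed degree in the other direction. Then $G\langle A\rangle\to G\langle A'\rangle$ is a quasi-isomorphism, because the double complexes have finitely many columns.

Let $A_a$ correspond under Dold–Kan to $\mathbb Z$ in bidegree $(a,a)$, with the cosimplicial degree written first. Let $A'_a$ correspond to the double complex with $\mathbb Z$ in the three positions
$$(a,a)\xrightarrow{\ 1\ }(a+1,a)\xleftarrow{\ 1\ }(a+1,a+1).$$
The quotient map $A'_a\to A_a$ is an equivalence in the simplicial direction. The quotient map $A'_a\to A_{a+1}$ is an equivalence in the cosimplicial direction. Now $A_0=\mathbb Z$ and $A_2=K^\vee\otimes K$. Taking $a=0,1$ gives
$$G\langle K^\vee\otimes K\rangle\simeq G(\mathbb Z),$$
compatibly with multiplication by integers on the lattices.

Define $S(M)$ by applying Dold–Kan to the normalized cochain complex of $G(K^\vee\otimes M)$, with its $a$-th term placed in homological degree $n-a\ge0$. By Eilenberg–Zilber, $\pi_nS(K)=H_0G\langle K^\vee\otimes K\rangle=G(\mathbb Z)$. ∎

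## 7. Proofs of Theorems C and D

*Proof of Theorem C.* Put $d=\lfloor n/2\rfloor$. Necessity follows from (4.4) and (4.2), applied to $D_X$.

Conversely, let $V$ be an $R_{1,d}$-module with $\varphi_0=0$. Let $I_M$ be the augmentation ideal of $\mathbb Z[M]$, and put
$$G(M)=(I_M/I_M^{d+1})\otimes_{R_{1,d}}V,$$
where $q^k$ acts through multiplication by $k$ on $M$. This functor has degree $\le d$. For $M=\mathbb Z$, the first factor is the ideal of $(R_{1,d},*)$ generated by the idempotent $q^1-q^0$. Hence $G(\mathbb Z)=(1-\varphi_0)V=V$.

Take $S$ from Lemma 6.2. Since $S(K)$ is a simplicial abelian group, its Hurewicz map has a natural retraction, induced by $\widetilde{\mathbb Z}[S(K)]\to S(K)$. Thus $V$ is an equivariant direct summand of $\widetilde H_n(S(K))$. By Lemma 6.1,
$$\widetilde H_n(S(K))=\operatorname*{colim}_{P_0\subset P\text{ finite}}H_n(P_0,BL).$$

By (4.3) and (4.2), this is a filtered colimit of $R_{1,n}$-modules. The module $V$ is finitely presented over $R_{1,n}$, so its inclusion lifts to some $H_n(P_0,BL)$. It is a direct summand there as well. Theorem 5.2(a) with $r=n$, together with (4.3), now makes $V$ a direct summand of $H_n(X(\mathbb C))$. ∎

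*Proof of Theorem D.* (1) The formula
$$[v_1|\dots|v_j]\longmapsto v_1\wedge\dots\wedge v_j$$
defines a natural chain map $\alpha_j:F(N)\to\Lambda^jN[j]$, since multilinear functions are group cocycles. By the shuffle formula, $\alpha_j$ induces multiplication by $j!$ on $H_jF=\Lambda^j$. Hence $\alpha_i$ induces a map $H_{2i}(X)\to E^2_{i,i}=CH_i(X)$ with $\alpha_i\circ\mathrm{cl}=i!$.

(2) Take the functor
$$S(M)=\operatorname{Sym}^i(M)\otimes\mathbb Z/i!,$$
with values regarded as constant simplicial sets. Let $D=(P,BL)$ be the diagram of Lemma 6.1. We first find a bad class for $D$, and then move it to a toric variety.

*A nonzero class.* An object $(L,[b],s)$ of $C_S$ carries the class
$$s\in\operatorname{Sym}^i(L^\vee)\otimes\mathbb Z/i!=H^{2i}(L\otimes K;\mathbb Z/i!).$$
These classes are compatible with morphisms. By (4.6) they define a homomorphism
$$\lambda:E^2_{i,i}(D)\to\mathbb Z/i!.$$
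Let $x$ generate $\mathbb Z^\vee$, and consider the object $(\mathbb Z,[0],x^i)$. At this object, the generator of $H_{2i}(K)=H_{2i}(\mathbb{CP}^\infty)$ dual to $x^i$ defines a class $z\in E^2_{i,i}(D)$ with $\lambda(z)=1$.

*The class vanishes in homology.* The element $\mathrm{cl}(z)$ is the image of that generator under the map of spaces $K\to S(K)$, $v\mapsto v^i$. This map factors through the homomorphism $K^{\otimes i}\to S(K)$.

The space $K^{\otimes i}$ is a $K(\mathbb Z,2i)$. Its group $\pi_{2i}$ is generated by the $i$-fold shuffle product of a generating $2$-cycle of $K$. The symmetric group on $i$ letters acts freely on the shuffles. It preserves their signs, because the cycle has even degree, and it preserves the corresponding terms in $\operatorname{Sym}^iK$. So the image of the shuffle product in $\operatorname{Sym}^iK$ is divisible by $i!$.

Thus $K^{\otimes i}\to S(K)$ is zero on $\pi_{2i}$. By the Hurewicz theorem for $K^{\otimes i}$, it is zero on $H_{2i}$. Hence $\mathrm{cl}(z)=0$.

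*Transfer to a toric variety.* By (4.5), $z=\partial y$ for some $y\in H_{2i+1}(D;F_{i-1})$.

The space $S(K)$ is a connected simplicial abelian group killed by $i!$, so $H_*(D)\otimes\mathbb Q=0$. The maps $\alpha_j$ give $F\otimes\mathbb Q\simeq\bigoplus_j\Lambda^j[j]\otimes\mathbb Q$. So all the groups $H_*(D;\Lambda^j)$ are torsion. By Lemma 4.1, $y$ is torsion too, say $ty=0$.

Write $y=\beta\tilde y$, where $\beta$ is the Bockstein and $\tilde y\in H_{2i+2}(D;F_{i-1}/t)$. The class $\tilde y$ comes from a finite subposet of $P$. By Theorem 5.2(b) with $r=i-1$, it lifts to a class $\tilde y_X\in H_{2i+2}(D_X;F_{i-1}/t)$, where $X$ is a simplicial projective toric variety. Put
$$z_X=\partial\beta\tilde y_X\in CH_i(X).$$

Then $\mathrm{cl}(z_X)=0$ by (4.5). By naturality, the composite
$$CH_i(X)\longrightarrow E^2_{i,i}(D)\xrightarrow{\ \lambda\ }\mathbb Z/i!$$
sends $z_X$ to $1$. By (1), $i!\,z_X=0$. Hence $z_X$ generates a direct summand $\mathbb Z/i!$.

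(3) With coefficients in a ring $R$ we have $E^2_{i,i}=CH_i(X)\otimes R$. The class $z_X\otimes1$ maps to $1\in R/i!R$, so it is nonzero when $i!$ is not invertible. It maps to zero in $H_{2i}(X;R)$. Degeneration at $E^2$ would make the edge map $E^2_{i,i}\to H_{2i}(X;R)$ injective, so the spectral sequence does not degenerate. ∎
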